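# Sharp conditions for cluster based inference on the spectral tail process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projection estimator of the spectral tail process due to Drees, Janßen and Neblung (2021) is known to be uniformly asymptotically normal under a truncation condition and several logarithmic moment conditions. We show that these conditions can be discarded if the tuning sequences are mildly regular, for both known and estimated index of regular variation. The convergence is uniform over Vapnik–Chervonenkis classes of sets of paths. What remains is a sharp bound on the block length that involves only the marginal distribution. We also find the limits when this bound is violated, and show that the regularity of the tuning sequences cannot be dispensed with.

## 1 Introduction

Large values of a time series usually arrive in clusters, and the risk they carry depends on the shape of these clusters. For a stationary, regularly varying $\mathbb R^d$-valued series $X=(X_t)_{t\in\mathbb Z}$ with index $\alpha>0$, this shape is described by the tail process $Y$ of Basrak and Segers (2009). It is the weak limit of $X/u$ given $\|X_0\|>u$, as $u\to\infty$, in the space $\mathbb S=(\mathbb R^d)^{\mathbb Z}$ with the product topology. The norm $\|Y_0\|$ is Pareto($\alpha$) distributed and independent of the spectral tail process $\Theta=Y/\|Y_0\|$. We want to estimate $p_A=P\{\Theta\in A\}$ for Borel sets $A\subset\mathbb S$.

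The law of $\Theta$ obeys a time change formula. Drees et al. (2015) and Davis et al. (2018) used it to construct a backward estimator, as an alternative to the empirical or forward estimator. Janßen (2019) recast the formula as a fixed point property. For $x\in\mathbb S$ with $0<\|x\|_a^a:=\sum_h\|x_h\|^a<\infty$, let
$$
\tau_hx=\Big(\frac{x_{h+j}}{\|x_h\|}\Big)_{j\in\mathbb Z},\qquad q_h^a(x)=\frac{\|x_h\|^a}{\|x\|_a^a},\qquad \xi_x^a=\sum_h q_h^a(x)\,\delta_{\tau_hx},
$$
where terms with $x_h=0$ are omitted. If $\|\Theta\|_\alpha<\infty$ a.s., then the random probability measure $\xi:=\xi^\alpha_\Theta=\xi^\alpha_Y$ satisfies
$$
E[\xi(A)]=p_A. \tag{1.1}
$$

Drees, Janßen and Neblung (2021), henceforth DJN, turned (1.1) into an estimator. Choose thresholds $u_n$ and block lengths $s_n$. Put $X_{n,t}=X_t/u_n$, $I_{n,t}=1\{\|X_t\|>u_n\}$ and $W_{n,t}=(X_{n,t+h}1\{|h|\le s_n\})_{h\in\mathbb Z}$, and define
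$$
\hat p_{n,A}(a)=\frac{\sum_{t=1}^nI_{n,t}\,\xi^a_{W_{n,t}}(A)}{\sum_{t=1}^nI_{n,t}},\qquad \hat\alpha_n=\frac{\sum_{t=1}^nI_{n,t}}{\sum_{t=1}^n\log^+\|X_{n,t}\|}.
$$
The projection estimators for known and unknown index are $\hat p_{n,A}=\hat p_{n,A}(\alpha)$ and $\hat{\hat p}_{n,A}=\hat p_{n,A}(\hat\alpha_n)$. DJN consider sets of the form $\{x:x_i\in B\}$ for a fixed lag $i$.

Their main result, Theorem 2.3, is the uniform asymptotic normality of $\hat{\hat p}_{n,A}$. It uses mixing, cluster size and bias conditions of the kind needed for the forward estimator. It also requires a truncation condition (TC), a logarithmic cluster condition (BC′), three moment conditions (M), two lower bounds on the number of exceedances, and a structural condition (A) on the sets. Conditions (TC), (BC′) and (M) concern the joint law of many observations and must be checked model by model.

We prove that, for mildly regular tuning sequences, (TC), (BC′) and (M) can be dropped. Only the two marginal quantities
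$$
\lambda_n=2s_nE\big[\|X_{n,0}\|^\alpha1\{\|X_{n,0}\|\le1\}\big],\qquad \mu_n=2s_nE\big[\|X_{n,0}\|^\alpha\log^-\|X_{n,0}\|\big]
$$
matter. The limits of DJN hold if $\lambda_n\to0$ (known index) or $\mu_n\to0$ (unknown index), and neither condition can be relaxed in general. We also identify the limit for every longer block that the mixing condition permits. The main observation is that the cluster size condition is assumed for *every* sample size. Values that are small at level $u_n$ are extreme at an earlier level $u_m$, so they are already controlled by that condition.

The problem of small values also arises for the $\ell^p$-block estimators of Buriticá et al. (2023) and Buriticá and Wintenberger (2022). There a vanishing-small-values condition is assumed and then verified in specific models. The proof in DJN (see also Neblung, 2021) rests on the limit theory of Drees and Rootzén (2010) and Drees and Neblung (2021). We use the same blocking method, but derive the Lindeberg condition from the cluster size condition, in the spirit of Kulik et al. (2019) and Kulik and Soulier (2020). The Taylor expansion in the index follows DJN.

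Section 2 states the results, and Subsection 2.1 applies them to stochastic recurrence equations. All proofs are in the Appendix. We write $\bar F(y)=P\{\|X_0\|>y\}$, $v_n=\bar F(u_n)$, $k_n=nv_n$ and $\log^\pm y=\max(\pm\log y,0)$. Probability and expectation given $\|X_0\|>u_n$ are denoted by $P_n$ and $E_n$.

## 2 Asymptotics

Let $\beta_l$ be the $\beta$-mixing coefficient between $\sigma(X_t,t\le0)$ and $\sigma(X_t,t>l)$. Our assumptions on the time series are the following.

**(RV)** $X$ is stationary and regularly varying with index $\alpha>0$.

**(S₀)** $s_n\to\infty$ and $k_n\to\infty$. There are integers $l_n,r_n$ with $s_n\le l_n=o(r_n)$, $r_nv_n\to0$ and $\beta_{l_n}=o(r_n/n)$.

**(BC₀)** $\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{j=m}^{r_n}P_n\{\|X_j\|>u_n\}=0$.

Condition (S₀) is (S) of DJN without the requirement $r_n=o(\sqrt{k_n})$. Condition (BC₀), which goes back to Smith (1992), is the case $c=1$ of their (BC). The next condition does not involve the dependence structure.

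**(T)** $v_n=O(v_{n+1})$, and at least one of the following holds:

- (a) $k_n\ge n^\varepsilon$ eventually, for some $\varepsilon\in(0,1)$;
- (b) $s_nv_n^\gamma\le Cs_mv_m^\gamma$ for all $m\le n$, for some $\gamma\in(0,1)$ and $C<\infty$.

For instance, (T) holds for every $s_n$ if $k_n$ is non-decreasing and at least $n^\varepsilon$. It also holds, however slowly $k_n$ grows, if $s_n$ and $v_n$ are regularly varying and $s_nv_n$ has negative index.

Let $\mathcal A$ be a family of Borel sets in $\mathbb S$ and $Q$ a finite measure. Unless stated otherwise, $Q$ is the law $P^\Theta$ of $\Theta$.

**(V)** $\mathcal A$ is a pointwise measurable Vapnik–Chervonenkis (VC) class. For every $\varepsilon>0$ it is covered by finitely many brackets $\{A:\underline B\subset A\subset\overline B\}$, where $\underline B,\overline B$ are $Q$-continuity sets with $Q(\overline B\setminus\underline B)<\varepsilon$.

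Every finite family of continuity sets satisfies (V). So do the closed half-spaces in $(x_1,\dots,x_m)$ if $(\Theta_1,\dots,\Theta_m)$ has a density.

For the Hill estimator we use the bias condition of DJN:

**(H)** $E_n[\log\|X_{n,0}\|]-1/\alpha=o(k_n^{-1/2})$.

We center the estimators at $p_{n,A}=E_n[\xi^\alpha_{W_{n,0}}(A)]$. In all limit theorems below, $p_{n,A}$ may be replaced by $p_A$ under the bias condition of DJN,
$$
\sup_{A\in\mathcal A}|p_{n,A}-p_A|=o(k_n^{-1/2}). \tag{2.1}
$$

To describe the limits, define a probability measure $\nu$ on $\mathbb S$ by
$$
\nu(A)=\frac{E[\|X_0\|^\alpha1_A(\tau_0X)]}{E\|X_0\|^\alpha}\quad\text{if }E\|X_0\|^\alpha<\infty,\qquad \nu=P^\Theta\quad\text{otherwise.}
$$
Let $N_Y=\sum_j1\{\|Y_j\|>1\}$ and
$$
\zeta^\lambda=\frac{\|Y\|_\alpha^\alpha\,\xi+\lambda\nu}{\|Y\|_\alpha^\alpha+\lambda}\quad(0\le\lambda<\infty),\qquad\zeta^\infty=\nu .
$$
Let $(Z^\lambda,Z_\phi)$ be centered Gaussian with
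$$
\begin{aligned}
\operatorname{Cov}(Z^\lambda(A),Z^\lambda(B))&=E[N_Y\,\zeta^\lambda(A)\zeta^\lambda(B)],\\
\operatorname{Cov}(Z^\lambda(A),Z_\phi)&=E\Big[\zeta^\lambda(A)\sum_j\log^+\|Y_j\|\Big],\\
\operatorname{Var}(Z_\phi)&=E\Big[\log\|Y_0\|\sum_j\log^+\|Y_j\|\Big].
\end{aligned}
$$
Finally, put
$$
G^\lambda(A)=Z^\lambda(A)-E[\zeta^\lambda(A)]Z^\lambda(\mathbb S),\qquad Z_\alpha=\alpha Z^\lambda(\mathbb S)-\alpha^2Z_\phi,
$$
$$
d_A=-E\Big[1_A(\Theta)\sum_hq_h^\alpha(\Theta)\log\|\Theta_h\|\Big],\qquad e_A=E\Big[\frac{\zeta^\lambda(A)-\nu(A)}{\|Y\|_\alpha^\alpha+\lambda}\Big].
$$
Integrating out $\|Y_0\|$ gives $\operatorname{Var}(Z_\alpha)=\alpha^2E[N_Y]>0$. The processes $G^0$ and $G^0(A)+d_AZ_\alpha$ are the limits in Theorems 2.2 and 2.3 of DJN. Weak convergence of processes is understood in $\ell^\infty(\mathcal A)$.

**Theorem 2.1.** *Assume (RV), (S₀), (BC₀), (T) and (V).*

*(i) If $\lambda_n\to0$, then $\sqrt{k_n}(\hat p_{n,A}-p_{n,A})_{A\in\mathcal A}\to G^0$ weakly.*

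*(ii) If $\mu_n\to0$ and (H) holds, then*
$$
\sqrt{k_n}\big(\hat{\hat p}_{n,A}-p_{n,A}\big)_{A\in\mathcal A}\to\big(G^0(A)+d_AZ_\alpha\big)_{A\in\mathcal A}\quad\text{weakly.}
$$

*Under (T)(b), both $\lambda_n\to0$ and $\mu_n\to0$ hold automatically.*

One always has $\lambda_n=o(\mu_n)$. The next theorem covers all remaining block lengths allowed by (S₀).

**Theorem 2.2.** *Assume (RV), (S₀), (BC₀), (T), and (V) with $Q=P^\Theta+\nu$. Along any subsequence on which $\lambda_n\to\lambda\in[0,\infty]$ and $\mu_n\to\mu\in[0,\infty]$, the following hold.*

*(i) $\sup_A|p_{n,A}-E\zeta^\lambda(A)|\to0$, and $\sqrt{k_n}(\hat p_{n,A}-p_{n,A})_{A}\to G^\lambda$ weakly.*

*(ii) If (H) holds and $\mu<\infty$, then $\sqrt{k_n}(\hat{\hat p}_{n,A}-p_{n,A})_{A}\to(G^0(A)+(d_A+\mu e_A)Z_\alpha)_{A}$ weakly.*

*(iii) If (H) holds and $\mu=\infty$, then $\mu_n^{-1}\sqrt{k_n}(\hat{\hat p}_{n,A}-p_{n,A})_{A}\to(e_AZ_\alpha)_{A}$ weakly.*

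Thus, as the blocks grow, estimating $\alpha$ first changes the limit and then, if $e_A\ne0$, the rate. Once $\lambda>0$, even the estimator with known index converges to $E\zeta^\lambda(A)$ instead of $p_A$. For $\lambda=\infty$ the limits above vanish, and we do not determine finer rates.

The hypotheses of Theorem 2.1 are sharp in the following sense.

**Proposition 2.3.** *Let $A=\{x\in\mathbb R^{\mathbb Z}:x_0>0\}$. In (i) and (ii), let $X$ be any series satisfying (RV), (S₀), (BC₀) and (T).*

*(i) If $\lambda_n\not\to0$, there is a real series $X'$ with $|X'_t|=\|X_t\|$ that satisfies the same conditions and (V) for $\{A\}$, has $p_{n,A}=p_A$ for all $n$, and violates the conclusion of Theorem 2.1(i).*

*(ii) Suppose that $E\|X_0\|^\alpha<\infty$, that (H) holds and that $\lambda_n\to0$, but $\mu_n\not\to0$. Then there is a real series $X'$ with $|X'_t|=\|X_t\|$ that satisfies the same conditions and (V) for $\{A\}$, and violates the conclusion of Theorem 2.1(ii).*

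*(iii) Theorem 2.1(i) becomes false if either of the two requirements in (T) is deleted, even when $\mu_n\to0$ and $p_{n,A}=p_A$.*

So arbitrary tuning sequences do call for further conditions on the clusters. Even then, fewer are needed than in DJN.

**Theorem 2.4.** *Assume (RV), (S₀), (BC₀), (V) and*
$$
\lim_{m\to\infty}\limsup_{n\to\infty}E_n\Big[\sum_{|h|>m}q_h^\alpha(W_{n,0})\Big]=0. \tag{2.2}
$$
*Then the conclusion of Theorem 2.1(i) holds. The conclusion of Theorem 2.1(ii) holds if, in addition, (H) is satisfied, $\log^4s_n=o(k_n)$, and*
$$
\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{j=m}^{r_n}E_n\big[I_{n,j}(1+\log\|X_{n,0}\|)(1+\log^+\|X_{n,j}\|)\big]=0, \tag{2.3}
$$
$$
\lim_{m\to\infty}\limsup_{n\to\infty}E_n\Big[\sum_{m<|h|\le s_n}q_h^\alpha(W_{n,0})\log^-\|X_{n,h}\|\Big]=0. \tag{2.4}
$$

*Remark 2.1.* In the notation of DJN, (2.2) follows from (TC) and (BC), (2.3) follows from (BC′), and (2.4) is (M)(iii). Their (S) gives $s_n=o(\sqrt{k_n})$.

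The sets allowed by their (A) are intersections of $q$ sets taken from $q$ increasing families, so they form a VC class. Brackets as in (V) are constructed in the proof of their Theorem 2.2. Hence, up to the form of the measurability assumption, Theorem 2.4 contains their Theorems 2.1–2.3. It does not need (M)(i), (M)(ii), $r_n=o(\sqrt{k_n})$ or $\log^4n=o(k_n)$.

*Remark 2.2.* A small change of the estimator removes the conditions on $\lambda_n$ and $\mu_n$. Let $\varepsilon_n\to0$ with $\varepsilon_n\ge(s_nv_n)^c$ for some $c>0$. In the estimators and in $p_{n,A}$, use weights proportional to $\|x_h\|^a1\{\|x_h\|>\varepsilon_n\}$ instead of $q_h^a(x)$. Then Theorem 2.1 holds without any assumption on $\lambda_n$ or $\mu_n$.

### 2.1 Solutions to stochastic recurrence equations

Let $X$ be the stationary solution of $X_t=C_tX_{t-1}+D_t$ under conditions (SRE) and (SRE′) of DJN. By their Subsection 2.1, $X$ is regularly varying and geometrically $\beta$-mixing, and (BC₀) holds whenever $r_nv_n\to0$. Moreover, $\bar F(y)\sim cy^{-\alpha}$ for some $c>0$ (Kesten, 1973), which gives
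$$
\lambda_n\sim2s_nv_n\log(1/v_n),\qquad\mu_n\sim\alpha^{-1}s_nv_n\log^2(1/v_n).
$$
Take $k_n\sim n^\theta$ with $0<\theta<1$. Then (S₀), (BC₀) and (T) hold whenever $s_n\to\infty$ and $s_nv_n\to0$. Under (V) and (H), Theorem 2.1(ii) therefore applies if
$$
s_n=o(n^{1-\theta}/\log^2n),
$$
and Theorem 2.2 describes the longer blocks. The verification in DJN requires $s_n=o(\min(n^{(1-\theta)/(3+\delta)},n^{\theta/2}))$ for some $\delta>0$.

## Appendix A: Proofs

Conditions (RV), (S₀) and (BC₀) are in force up to Subsection A.4. The letter $C$ denotes constants independent of $n$ and of the level under consideration, and $n$ is taken large. We use the following standard facts.

- If $J$ random elements are functions of stretches of $X$ separated by at least $l$ observations, their joint law is within $J\beta_l$ of the product law in total variation (Eberlein, 1984). We call this *decoupling*.
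- For two such elements, the second has a copy that is independent of the first and differs from the original with probability at most $\beta_l$ (Berbee, 1979).
- Potter's bounds (Bingham et al., 1987): $\bar F(zu_n)/v_n\le Cz^{-\alpha'}$ for $0<z\le1$ and any fixed $\alpha'>\alpha$, and $\bar F(zu_n)/v_n\le Cz^{-\alpha/2}$ for $z\ge1$.

By (BC₀) and stationarity, $K:=\sup_n\sum_{|j|\le r_n}P_n\{\|X_j\|>u_n\}<\infty$. Fatou's lemma gives $\sum_jE[\|\Theta_j\|^\alpha\wedge1]=E[N_Y]\le K$, so $\|Y\|_\alpha<\infty$ a.s.

Let $N_l(y)=\sum_{t=1}^l1\{\|X_t\|>y\}$. Then $E[N_l(u_m)^2]\le Klv_m$ for $l\le r_m$. Minkowski's inequality extends this to
$$
E[N_l(u_m)^2]\le4Klv_m\max(1,l/r_m)\qquad\text{for all }l,m. \tag{A.1}
$$

### A.1 The small values in a block

**Lemma A.1.** *Under (T) there are $b\in(0,\alpha)$, $\eta>0$ and integers $L_n\to\infty$ with $L_nv_n\to0$ that have the following properties. Either $L_n=s_n$ for all $n$, or $\beta_{L_n}\le L_nv_n^{1+\eta}$ for all $n$. Moreover, $\psi_{n,t}=(\|X_{n,t}\|\wedge1)^b$ satisfies*
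$$
E\Big[\Big(\sum_{t=1}^{L_n}\psi_{n,t}\Big)^2\Big]\le CL_nv_n, \tag{A.2}
$$
$$
\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{m<|h|\le3L_n}E_n\psi_{n,h}=0. \tag{A.3}
$$

*Proof.* *Step 1.* We construct $L_n$, a sequence $\ell_m=o(r_m)$ and $\gamma\in(0,1)$ such that
$$
L_n\le C\ell_m(v_m/v_n)^\gamma\qquad\text{whenever }m\le n\text{ and }v_m\ge v_n. \tag{A.4}
$$
Under (T)(b), take $L_n=\ell_n=s_n$.

Under (T)(a), put $\bar\beta_l=\beta_l+1/\max(\{1\}\cup\{j:l_j\le l\})$. This sequence is positive and non-increasing, and $\bar\beta_{l_n}=o(r_n/n)$. Define
$$
\Lambda(x)=\min\{l\in\mathbb N:x\bar\beta_l\le l\}.
$$
Then $\Lambda(x)\to\infty$ as $x\to\infty$, and $\Lambda(x')\le\lceil x'/x\rceil\Lambda(x)$ for all $x,x'>0$. Also,
$$
\ell_m:=\Lambda(m)\le\max(l_m,\lceil m\bar\beta_{l_m}\rceil)=o(r_m).
$$
For large $m$ we have $r_m\le1/v_m\le m^{1/(1+\varepsilon)}$. Hence $\Lambda(x)\le Cx^{1/(1+\varepsilon)}$ for $x\ge1$, and $1/m\le Cv_m^{1+\varepsilon}$ for all $m$.

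For $\eta\in(0,\varepsilon)$, set $L_n=\Lambda(v_n^{-1-\eta})$ and $\theta=(1+\eta)/(1+\varepsilon)<1$. Then $\beta_{L_n}\le L_nv_n^{1+\eta}$ and $L_n\le Cv_n^{-\theta}$. With $x=v_m/v_n\ge1$,
$$
L_n/\ell_m\le1+C\min\big(v_n^{-\theta},\,x^{1+\varepsilon}v_n^{\varepsilon-\eta}\big)\le1+Cx^\gamma,\qquad\gamma=\frac{1+\eta}{\theta+\varepsilon-\eta}.
$$
In the last step the minimum is bounded by the weighted geometric mean in which $v_n$ cancels. As $\eta\downarrow0$, the exponent $\gamma$ tends to $((1+\varepsilon)^{-1}+\varepsilon)^{-1}<1$. So (A.4) holds for small $\eta$.

*Step 2.* For $u_1\le y<u_n$, let $m=m(y)$ be the least index with $u_{m+1}>y$. Then $m<n$ and $u_m\le y$, and $v_n\le v_m\le Cv_{m+1}\le C\bar F(y)$. By (A.1) and (A.4),
$$
E[N_{L_n}(y)^2]\le CL_nv_n\big(\bar F(y)/v_n\big)^{1+\gamma}.
$$
This also holds for $y<u_1$, because $N_{L_n}(y)\le L_n$ and $L_n\le Cv_n^{-\gamma}$ by (A.4) with $m=1$.

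Choose $\alpha'>\alpha$ and $\alpha'(1+\gamma)/2<b_0<b<\alpha$. Put
$$
\tilde\psi_{n,t}=(\|X_{n,t}\|\wedge1)^{b_0}=\int_0^1b_0z^{b_0-1}1\{\|X_t\|>zu_n\}\,dz .
$$
Minkowski's inequality and Potter's bound give
$$
\Big\|\sum_{t=1}^{L_n}\tilde\psi_{n,t}\Big\|_{L^2}\le C\sqrt{L_nv_n}\int_0^1z^{b_0-1-\alpha'(1+\gamma)/2}\,dz\le C\sqrt{L_nv_n}.
$$
Since $\psi_{n,t}\le\tilde\psi_{n,t}$, this proves (A.2).

*Step 3.* We have $I_{n,t}\le\tilde\psi_{n,t}$. By stationarity and the Cauchy–Schwarz inequality,
$$
\sum_{|h|\le3L_n}E_n\tilde\psi_{n,h}\le\frac1{L_nv_n}E\Big[N_{L_n}(u_n)\sum_{t=1-3L_n}^{4L_n}\tilde\psi_{n,t}\Big]\le C.
$$
Fix $c\in(0,1)$ and note that $\psi_{n,h}\le c^{b-b_0}\tilde\psi_{n,h}+1\{\|X_h\|>cu_n\}$. The index $m'=m(cu_n)$ tends to infinity and satisfies $v_{m'}=O(v_n)$. So $3L_n\le r_{m'}$ eventually, by (A.4). Furthermore,
$$
P_n\{\|X_h\|>cu_n\}\le(v_{m'}/v_n)\,P_{m'}\{\|X_h\|>u_{m'}\}.
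$$
By (BC₀), the double limit in (A.3) is thus at most $Cc^{b-b_0}$. Let $c\downarrow0$. ∎

Beyond lag $3L_n$, the conditioning on an exceedance is no longer felt.

**Lemma A.2.** *Assume (T). Fix $p\in\mathbb N_0$ and let $s\in\{s_n,s_n-p\}$. Let $\phi_{n,h}=\phi_n(X_{h-p},\dots,X_{h+p})$ satisfy $0\le\phi_{n,h}\le C\psi_{n,h}$. Then, for all $y>0$,*
$$
P_n\Big\{\Big|\sum_{3L_n<|h|\le s}(\phi_{n,h}-E\phi_{n,0})\Big|>y\Big\}\le C\big(s_nv_ny^{-2}+v_n^{\eta/2}\big), \tag{A.5}
$$
$$
\lim_{m\to\infty}\limsup_{n\to\infty}P_n\Big\{\Big|\sum_{m<|h|\le s}\phi_{n,h}-2s_nE\phi_{n,0}\Big|>y\Big\}=0. \tag{A.6}
$$

*Proof.* Write $L=L_n$, so that $L\ge p$ eventually. For (A.5) we may assume $s>3L$, and then $\beta_L\le Lv_n^{1+\eta}$. Positive and negative lags are treated alike, so consider positive ones. Put
$$
D_t=\sum_{h=t+3L+1}^{t+s}(\phi_{n,h}-E\phi_{n,0}),\qquad D=\max_{1\le t\le L}|D_t|.
$$
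The variable $D$ depends only on the $X_j$ with $j>2L$. Stationarity, Berbee's coupling and (A.2) yield
$$
P_n\{|D_0|>y\}\le\frac{E[N_L(u_n)1\{D>y\}]}{Lv_n}\le P\{D>y\}+\frac{(E[N_L(u_n)^2]\beta_L)^{1/2}}{Lv_n}\le P\{D>y\}+Cv_n^{\eta/2}.
$$

Let $B_i=\{(i-1)L+1,\dots,iL\}$, $S_i=\sum_{h\in B_i}(\phi_{n,h}-E\phi_{n,0})$ and $J=\lfloor s/L\rfloor$. Then
$$
D\le\Big|\sum_{i=5}^JS_i\Big|+\sum_{i\in\{4,J+1,J+2\}}\ \sum_{h\in B_i}(\phi_{n,h}+E\phi_{n,0}).
$$
By (A.2), each $S_i$ and each of the boundary sums has second moment at most $CLv_n$. Split $\sum_iS_i$ according to $i$ modulo 4 and decouple. The cost is at most $CJ\beta_L\le Cv_n^\eta$. Chebyshev's inequality now gives $P\{D>y\}\le C(s_nv_ny^{-2}+v_n^\eta)$, which proves (A.5).

Finally, (A.6) follows from (A.3), (A.5) and $LE\phi_{n,0}\le C\sqrt{Lv_n}\to0$. ∎

**Lemma A.3.** *For bounded continuous $f$ on $\mathbb S$,*
$$
2s_nE\big[\|X_{n,0}\|^\alpha1\{\|X_{n,0}\|\le1\}f(\tau_0X)\big]=\lambda_n(\nu(f)+o(1)),
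$$
$$
2s_nE\big[\|X_{n,0}\|^\alpha\log^-\|X_{n,0}\|\,f(\tau_0X)\big]=\mu_n(\nu(f)+o(1)).
$$
*Moreover, $\lambda_n=o(\mu_n)$, and $\mu_n\to0$ under (T)(b).*

*Proof.* Let $U_f(y)=E[\|X_0\|^\alpha1\{\|X_0\|\le y\}f(\tau_0X)]$ and $U=U_1$. We claim that $U_f(y)/U(y)\to\nu(f)$ as $y\to\infty$. This is clear if $E\|X_0\|^\alpha<\infty$.

Otherwise $U(y)\to\infty$. Since $\|Y_0\|$ and $\Theta$ are independent, (RV) gives
$$
\frac{U_f(y)-U_f(y/2)}{U(y)-U(y/2)}\to Ef(\Theta).
$$
Summing over dyadic intervals proves the claim.

The two left-hand sides in the lemma equal $2s_nu_n^{-\alpha}U_f(u_n)$ and $2s_nu_n^{-\alpha}\int_0^{u_n}U_f(y)\,dy/y$. As $\int_0^uU(y)\,dy/y\to\infty$, both formulas follow. By Karamata's theorem, $U$ and $\int_0^uU(y)\,dy/y$ are slowly varying, and $U(u)=o(\int_0^uU(y)\,dy/y)$. This gives the last two statements, since $s_n=O(v_n^{-\gamma})$ under (T)(b). ∎

### A.2 The limit of the weights

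For $x\in\mathbb S$, let $x^*=\sup_h\|x_h\|$ and $z_h=\|x_h\|/x^*$, so that $q_h^a(x)\le z_h^a$. Define the positive measure
$$
\omega_x=\sum_hq_h^\alpha(x)\log(1/z_h)\,\delta_{\tau_hx}.
$$
If $x$ has finitely many non-zero entries, differentiation gives
$$
\partial_a\xi_x^a(A)\big|_{a=\alpha}=\omega_x(\mathbb S)\xi_x^\alpha(A)-\omega_x(A),\qquad|\partial_a^2\xi_x^a(A)|\le\sum_hq_h^a(x)\log^2z_h. \tag{A.7}
$$
For the second statement, note that the second derivative is the $q^a$-mean of the product of $1_A(\tau_hx)-\xi^a_x(A)$ with the squared centered value of $\log z_h$.

**Lemma A.4.** *Assume (T), and consider a subsequence on which $\lambda_n\to\lambda\in[0,\infty]$ and $\mu_n/(1+\mu_n)\to\kappa$. Put*
$$
\zeta_n=\xi^\alpha_{W_{n,0}},\qquad\omega_n=\frac{\omega_{W_{n,0}}}{1+\mu_n},\qquad\zeta=\zeta^\lambda,\qquad\omega=(1-\kappa)\omega_Y+\frac{\kappa\nu}{\|Y\|_\alpha^\alpha+\lambda}.
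$$
*Then the following hold under $P_n$.*

*(i) If $E\zeta(\partial A)=0$, then $(W_{n,0},\zeta_n(A))\to(Y,\zeta(A))$ weakly.*

*(ii) The variables $\omega_n(\mathbb S)$ are uniformly integrable. If also $E\omega(\partial A)=0$, then $(\zeta_n(A),\omega_n(A),\omega_n(\mathbb S))\to(\zeta(A),\omega(A),\omega(\mathbb S))$ weakly.*

*Proof.* Let $f:\mathbb S\to[0,1]$ be continuous and depend only on the coordinates $|j|\le p$. Write $W=W_{n,0}$ and
$$
M_n(f)=\sum_{|h|\le s_n}\|X_{n,h}\|^\alpha f(\tau_hW),\qquad M_n'(f)=\sum_{|h|\le s_n}\|X_{n,h}\|^\alpha\log\frac{W^*}{\|X_{n,h}\|}\,f(\tau_hW).
$$
Then $\zeta_n(f)=M_n(f)/M_n(1)$ and $(1+\mu_n)\omega_n(f)=M'_n(f)/M_n(1)$. Call a quantity *negligible* if it tends to 0 in $P_n$-probability as first $n\to\infty$ and then $m\to\infty$.

*Lags $|h|>m$.* By (BC₀), outside an event of negligible probability, we have $\|X_{n,h}\|\le1$ for $m<|h|\le s_n$, and hence $W^*=\max_{|h|\le m}\|X_{n,h}\|$. For $|h|\le s_n-p$ we have $f(\tau_hW)=f(\tau_hX)$. Apply (A.6) with $s=s_n-p$ to
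$$
\|X_{n,h}\|^\alpha1\{\|X_{n,h}\|\le1\}f(\tau_hX)\qquad\text{and}\qquad\|X_{n,h}\|^\alpha\log^-\|X_{n,h}\|\,f(\tau_hX).
$$
The terms with $s_n-p<|h|\le s_n$ are negligible, as one sees by comparing (A.6) for $f=1$ and the two values of $s$. By Lemma A.3, the lags $|h|>m$ therefore contribute
$$
\lambda_n(\nu(f)+o(1))\ \text{ to }M_n(f)\qquad\text{and}\qquad(\mu_n+\lambda_n\log W^*)(\nu(f)+o(1))\ \text{ to }M'_n(f),
$$
up to negligible errors.

*Lags $|h|\le m$.* By the continuous mapping theorem, their contributions converge, jointly with $W$, to the corresponding sums for $Y$. As $m\to\infty$, these sums tend to $\|Y\|_\alpha^\alpha\xi(f)$ and $\|Y\|_\alpha^\alpha\omega_Y(f)$. The latter is finite because $\sum_hE(\|Y_h\|\wedge1)^b<\infty$, by (A.3) and Fatou's lemma.

Now recall that $\lambda_n=o(\mu_n)$, so that $\kappa<1$ forces $\lambda=0$. We obtain $(W,\zeta_n(f),\omega_n(f))\to(Y,\zeta(f),\omega(f))$ weakly, jointly for finitely many $f$. This includes the case $\lambda=\infty$, in which $M_n(f)/\lambda_n\to\nu(f)$ and $\omega_n(1)\to0$.

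The indicator of the interior of $A$ is an increasing limit of such functions $f$, and the indicator of its closure is a decreasing limit. The convergence statements follow by sandwiching.

*Uniform integrability.* Under $P_n$ we have $W^*>1$, so $z_h\le\|X_{n,h}\|\wedge1$. Split $\omega_W(\mathbb S)=R_1+R_2$ according to whether $|h|\le3L_n$ or not. Jensen's inequality gives
$$
R_1^2\le\sum_{|h|\le3L_n}z_h^\alpha\log^2z_h\le C\sum_{|h|\le3L_n}\psi_{n,h}.
$$
So $R_1$ is bounded in $L^2(P_n)$, by (A.3).

Next, $R_2\le C\sum_{3L_n<|h|\le s_n}\phi_{n,h}$ with $\phi_{n,h}=(\|X_{n,h}\|\wedge1)^\alpha(1+\log^-\|X_{n,h}\|)$, and
$$
2s_nE\phi_{n,0}=\lambda_n+\mu_n+2s_nv_n\le C(1+\mu_n).
$$
Also, $\alpha R_2$ is at most the entropy of the weights $q_h^\alpha(W)$, hence at most $\log(2s_n+1)$. Integrating (A.5) over $y\ge1$ shows that, for a suitable constant $C'$,
$$
E_n\big[(R_2-C'(1+\mu_n))^+\big]\le C\big(s_nv_n+v_n^{\eta/2}\log(2s_n+1)\big)\to0.
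$$
This completes the proof. ∎

### A.3 Limit theorems for the sums

For measurable $f$ on $\mathbb S$, put
$$
Z_n(f)=k_n^{-1/2}\sum_{t=1}^n\big(I_{n,t}f(W_{n,t})-E[I_{n,t}f(W_{n,t})]\big),
$$
and let $B^jx=(x_{h+j})_h$ denote the shift.

**Lemma A.5.**

*(i) If the variables $f_n(W_{n,0})$ are uniformly integrable under $P_n$, then $k_n^{-1/2}Z_n(f_n)\to0$ in probability.*

*(ii) Let $f_n$ and $f$ be uniformly bounded, and suppose that $(W_{n,0},f_n(W_{n,0}))\to(Y,f(Y))$ weakly under $P_n$. Then $Z_n(f_n)$ converges weakly to a centered normal law. The convergence holds jointly for finitely many such sequences, with covariances*
$$
c(f,g)=\sum_jE\big[f(Y)g(B^jY)1\{\|Y_j\|>1\}\big].
$$

*Proof.* (i) Suppose first that the $f_n$ are uniformly bounded. Split the sum into odd and even blocks of length $r_n$ and a remainder. Decoupling and (A.1) show that $Z_n(f_n)=O_P(1)$. The general case follows by truncation and Markov's inequality.

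(ii) Given $\varepsilon>0$, choose a continuous function $g$ of finitely many coordinates, with the same bound as $f$, such that $E|f-g|(Y)<\varepsilon$. Then $\limsup_nE_n|f_n-g|(W_{n,0})\le\varepsilon$. Such approximations show that the hypothesis is preserved under linear combinations, so one sequence suffices.

Stationarity gives $E_n[I_{n,j}|f_n-g|(W_{n,j})]\le E_n|f_n-g|(W_{n,0})$. The analogous inequality for $Y$ follows from the identity
$$
E[1\{\|Y_j\|>1\}H(B^jY)]=E[1\{\|Y_{-j}\|>1\}H(Y)],
$$
which $Y$ inherits from the stationarity of $X$. Since $P\{\|Y_j\|=1\}=0$, it follows that $E_n[I_{n,j}f_n(W_{n,0})f_n(W_{n,j})]$ converges to the $j$-th term of $c(f,f)$. By (BC₀) and $r_nv_n\to0$, the sum over a block of length $r_n-3l_n$ therefore has variance $r_nv_n(c(f,f)+o(1))$.

Next let $N=N_{r_n}(u_n)$ and $N'=\sum_{|j|\le r_n}I_{n,j}$. For $T\ge2(2m+1)$,
$$
\frac{E[N^21\{N>T\}]}{r_nv_n}\le E_n[N'1\{N'>T\}]\le2\sum_{m<|j|\le r_n}E_nI_{n,j}.
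$$
Hence, by (BC₀),
$$
\lim_{T\to\infty}\limsup_{n\to\infty}\frac{E[N^21\{N>T\}]}{r_nv_n}=0. \tag{A.8}
$$

Divide $\{1,\dots,n\}$ into alternating blocks of lengths $r_n-3l_n$ and $3l_n$, and a remainder. Each of the two families can be decoupled at cost $(n/r_n)\beta_{l_n}\to0$. By (A.1), the short blocks and the remainder contribute variance $O(l_n/r_n+r_n/n)\to0$. The long blocks satisfy Lindeberg's condition, by (A.8) and $k_n\to\infty$. ∎

Write $Z_n(A)$ for $Z_n(f)$ with $f(x)=\xi_x^\alpha(A)$.

**Proposition A.6.** *Assume (V) for a measure $Q\ge E\zeta^\lambda$, and assume the conclusion of Lemma A.4(i). Then $Z_n\to Z^\lambda$ weakly in $\ell^\infty(\mathcal A\cup\{\mathbb S\})$, and $\sup_A|p_{n,A}-E\zeta^\lambda(A)|\to0$.*

*Proof.* All members of $\mathcal A$ are $Q$-continuity sets, and $\zeta^\lambda$ is a shift invariant function of $Y$. So Lemma A.5(ii) gives the finite dimensional limits. We have $p_{n,D}\to E\zeta^\lambda(D)$ for every $Q$-continuity set $D$, and the brackets make this convergence uniform on $\mathcal A$.

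It remains to prove asymptotic equicontinuity for the totally bounded semi-metric $\rho(A,B)=Q(A\triangle B)$. Use blocks of length $r_n$. The incomplete last block is uniformly negligible. By decoupling, we may treat the odd and the even blocks separately and as independent.

Block $i$ defines the random measure $\Xi_i=\sum_tI_{n,t}\xi^\alpha_{W_{n,t}}$, whose total mass $N_i$ is distributed as $N$. Put $Z_{ni}=k_n^{-1/2}\Xi_i$. By Theorem 2.11.1 of van der Vaart and Wellner (1996), the following three conditions suffice, for all $\varepsilon>0$ and $\delta_n\downarrow0$:

1. $\sum_iE[\sup_AZ_{ni}(A)^2\,1\{\sup_AZ_{ni}(A)>\varepsilon\}]\to0$.
2. $\sup_{\rho(A,B)<\delta_n}\sum_iE(Z_{ni}(A)-Z_{ni}(B))^2\to0$.
3. $\int_0^{\delta_n}\sqrt{\log\mathcal N_n(z)}\,dz\to0$ in probability, where $\mathcal N_n$ is the covering number for $d_n^2(A,B)=\sum_i(Z_{ni}(A)-Z_{ni}(B))^2$.

The measurability needed in that theorem follows from (V). Condition 1 follows from (A.8).

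The sum in condition 2 is at most
$$
Tp_{n,A\triangle B}+E[N^21\{N>T\}]/(r_nv_n).
$$
Take $\varepsilon$-brackets $[\underline A,\overline A]$ around $A$ and $[\underline B,\overline B]$ around $B$. Then $A\triangle B$ is contained in $(\overline A\setminus\underline B)\cup(\overline B\setminus\underline A)$. This is one of finitely many continuity sets, and its $Q$-measure is at most $\rho(A,B)+2\varepsilon$. Thus $\sup_{\rho(A,B)<\delta_n}p_{n,A\triangle B}\to0$, and (A.8) gives condition 2.

Finally, $d_n^2(A,B)\le\Gamma_n(A\triangle B)$ for the random measure $\Gamma_n=k_n^{-1}\sum_iN_i\Xi_i$, and $E\Gamma_n(\mathbb S)\le K$. The covering bound for VC classes (Theorem 2.6.4 of the same book) gives $\mathcal N_n(z)\le C(1+\Gamma_n(\mathbb S)/z^2)^C$. This proves condition 3. ∎

**Lemma A.7.** *In the setting of Proposition A.6, assume (H) and either (T) or (2.3). Then $\sqrt{k_n}(\hat\alpha_n-\alpha)\to Z_\alpha$ weakly, jointly with $Z_n\to Z^\lambda$.*

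*Proof.* We first find integers $r_n'\to\infty$ with $r'_n\le r_n$ and $(n/r_n')\beta_{r'_n}\to0$, such that
$$
\Delta(T):=\limsup_{n\to\infty}\frac1{r_n'v_n}E\Big[\Big(\sum_{t=1}^{r_n'}\log^+\frac{\|X_{n,t}\|}T\Big)^2\Big]
$$
is finite for $T=1$ and tends to 0 as $T\to\infty$.

Under (T), let $r_n'=\min_{m\ge n}r_m$. If the minimum is attained at $m$, then $(n/r'_n)\beta_{r'_n}\le(m/r_m)\beta_{l_m}\to0$.

For $y\ge u_n$, now let $m$ be the largest index with $u_m\le y$. Then $m\ge n$, so $r_m\ge r_n'$. Also $v_m\le Cv_{m+1}\le C\bar F(y)$. Thus (A.1) gives $E[N_{r_n'}(y)^2]\le Cr_n'\bar F(y)$. The sum in $\Delta(T)$ equals $\int_T^\infty N_{r_n'}(zu_n)\,dz/z$. Minkowski's inequality and Potter's bound yield $\Delta(T)\le CT^{-\alpha/2}$.

Under (2.3), take $r_n'=r_n$ and expand the square. The lags of absolute value below $m$ contribute at most $2mE_n[(\log^+(\|X_{n,0}\|/T))^2]\le CmT^{-\alpha/2}$. The other lags are controlled by (2.3).

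Now write
$$
\log^+\|x_0\|=\min(\log^+\|x_0\|,\log T)+\log^+(\|x_0\|/T).
$$
Lemma A.5(ii) applies to the first term. Decoupling odd and even blocks of length $r_n'$ shows that $Z_n$ of the second term is negligible as $n\to\infty$ and then $T\to\infty$.

By Fatou's lemma, the series defining $\operatorname{Var}(Z_\phi)$ is at most $\Delta(1)$. The covariances for the first term converge monotonically to those of $Z_\phi$, and the mixed ones stay bounded by the Cauchy–Schwarz inequality. Hence $Z_n(\log^+\|x_0\|)\to Z_\phi$ jointly with $Z_n\to Z^\lambda$. The assertion follows from (H) and the delta method. ∎

### A.4 Proofs of Theorems 2.1, 2.2 and 2.4

*Proof of Theorems 2.1 and 2.2.* By passing to further subsequences, we may assume that $\mu_n/(1+\mu_n)$ converges to some $\kappa$. In both theorems $E\zeta^\lambda\le Q$, by (1.1). Parts (i) follow from Lemma A.4, Proposition A.6 and the identity
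$$
\sqrt{k_n}(\hat p_{n,A}-p_{n,A})=\frac{Z_n(A)-p_{n,A}Z_n(\mathbb S)}{1+k_n^{-1/2}Z_n(\mathbb S)}.
$$

For unknown $\alpha$, we expand $\hat p_{n,A}(a)$ around $a=\alpha$.

*First derivative.* By (A.7), $\hat p\,'_{n,A}(\alpha)/(1+\mu_n)$ is a difference of two positive random measures evaluated at $A$. By Lemmas A.4(ii) and A.5(i), they converge in probability on $Q$-continuity sets to $E[\omega(\mathbb S)\zeta(\cdot)]$ and $E\omega(\cdot)$. Both limits are finite measures. They are absolutely continuous with respect to $Q$, because $\omega_Y\ll\xi$ and because $\lambda=\kappa=0$ in Theorem 2.1(ii). The brackets therefore give
$$
\sup_{A\in\mathcal A}\Big|\frac{\hat p\,'_{n,A}(\alpha)}{1+\mu_n}-E[\omega(\mathbb S)\zeta(A)-\omega(A)]\Big|\to0\quad\text{in probability.}
$$

The total mass $\omega_x(\mathbb S)$ is invariant under every $\tau_h$. If $\kappa<1$, so that $\zeta=\xi$, then (1.1) yields
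$$
E[\omega_Y(\mathbb S)\xi(A)-\omega_Y(A)]=E[1_A(\Theta)(\omega_\Theta(\mathbb S)-\log\Theta^*)]=d_A.
$$
So the limit of the normalized derivative is $(1-\kappa)d_A+\kappa e_A$.

*Second derivative.* We show that it is $o_P(\sqrt{k_n})$, uniformly in $A$ and in $a$ near $\alpha$. Let $a\ge\alpha/2$. Split the bound in (A.7) according to whether $z_h\ge(2s_n+1)^{-4/\alpha}$, and use $z^a\log^2z\le Cz^{\alpha/4}$ for the small $z_h$. This gives
$$
|\hat p\,''_{n,A}(a)|\le C\log^2(2s_n+1). \tag{A.9}
$$
Under (T)(a) this suffices, because $s_n\le n$.

Under (T)(b) we have $L_n=s_n$. For $a\ge(\alpha+b)/2$ and $I_{n,t}=1$, the bound in (A.7) at $x=W_{n,t}$ is at most $C\sum_{|h|\le s_n}\psi_{n,t+h}$. By (A.3), the second derivative is then uniformly $O_P(1)$.

Taylor's formula now gives, uniformly in $A$,
$$
\sqrt{k_n}(\hat{\hat p}_{n,A}-\hat p_{n,A})=(1+\mu_n)\big((1-\kappa)d_A+\kappa e_A+o_P(1)\big)\sqrt{k_n}(\hat\alpha_n-\alpha)+o_P(1).
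$$
Lemma A.7 completes the proof. The last sentence of Theorem 2.1 is part of Lemma A.3. ∎

*Proof of Theorem 2.4.* We check the conclusions of Lemma A.4 with $\lambda=\kappa=0$ and $\mu_n$ replaced by 0. By (2.2), the lags $|h|>m$ make a negligible contribution to $M_n(f)$. This gives part (i) of the lemma.

Their contribution to $\omega_W(\mathbb S)$ is at most
$$
\log W^*\sum_{|h|>m}q_h^\alpha(W)+\sum_{m<|h|\le s_n}q_h^\alpha(W)\log^-\|X_{n,h}\|,
$$
which is negligible by (BC₀), (2.2) and (2.4). Moreover,
$$
\omega_W(\mathbb S)\le\sum_{|h|\le s_n}\big(\log^+\|X_{n,h}\|+q_h^\alpha(W)\log^-\|X_{n,h}\|\big).
$$
Each summand is bounded in $L^2(P_n)$. By (2.3), (2.4) and stationarity, the sum over $|h|>m$ is small in $L^1(P_n)$. This gives uniform integrability, and $E\omega_Y(\mathbb S)<\infty$ by Fatou's lemma. So part (ii) of the lemma holds as well.

The preceding proof now applies, with (A.9) for the second derivative. ∎

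*Proof of Remark 2.2.* Insert the factor $1\{\|X_{n,h}\|>\varepsilon_n\}$ into $M_n$, $M_n'$ and the functions $\phi_{n,h}$ in the proof of Lemma A.4. For $|h|\le m$, the discarded terms tend to 0 in probability. The inequality $q_h^a\le z_h^a$ and Lemma A.2 still apply.

For $0<\delta<1/c$, Karamata's theorem bounds the analogue of $\lambda_n+\mu_n$ by
$$
Cs_n\varepsilon_n^{-\delta}E\big[\|X_{n,0}\|^{\alpha+\delta/2}1\{\|X_{n,0}\|\le1\}\big]\le C(s_nv_n)^{1-c\delta}\to0.
$$
So Lemma A.4 holds with $\lambda=\kappa=0$ and $\mu_n$ replaced by 0. The rest of the proof is unchanged. ∎

### A.5 Proof of Proposition 2.3

Let $(\sigma_t)$ be i.i.d. symmetric signs, independent of everything else. The boundary of $A$ is null for $P^\Theta$ and for $\nu$, since both are concentrated on $\{|x_0|=1\}$. So (V) holds for $\{A\}$.

(i) Take $X'_t=\sigma_t\|X_t\|$. Its mixing coefficients are at most those of $X$, and its tail process is $(\sigma_t\|Y_t\|)_t$. By symmetry, $p_{n,A}=p_A=\nu(A)=1/2$. Conditioning on the norms gives
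$$
\operatorname{Var}G^\lambda(A)=\frac14E\Big[N_Y\frac{\sum_h\|Y_h\|^{2\alpha}}{(\|Y\|_\alpha^\alpha+\lambda)^2}\Big],
$$
which is strictly decreasing in $\lambda$. Apply Theorem 2.2(i) along a subsequence with $\lambda>0$.

(ii) Choose $c$ with $P\{0<\|X_0\|\le c\}>0$. Let $X_t'=\|X_t\|$ if $\|X_t\|>c$, and $X'_t=-\|X_t\|$ otherwise. Then $\xi(A)=1$ a.s. and $\nu(A)<1$. So $G^0(A)=0$, $d_A=0$ and $e_A>0$. Along a subsequence with $\mu>0$, Theorem 2.2(ii) or (iii) shows that $\sqrt{k_n}(\hat{\hat p}_{n,A}-p_{n,A})$ does not tend to 0.

(iii) Let $(V_t)$ be i.i.d. with
$$
P\{V_0>y\}=\bar F_V(y)=\frac1y\exp\Big(-\int_1^y\frac{dz}{z\sqrt{\log\log(z+e^e)}}\Big),\qquad y\ge1.
$$
This tail is regularly varying with $\alpha=1$. Put $y_j=e^{j^2}$ and $g_j=(j!)^2$. Then
$$
\bar F_V(y_{j+1})\le e^{-2j-1}\bar F_V(y_j),\qquad \rho_j:=\frac{j\bar F_V(y_j)}{\bar F_V(y_j/j)}\to0.
$$
Whenever $V_t\in(y_j,2y_j]$, place an *echo* of size $y_j/j$ at each of the times $t+g_j,t+2g_j,\dots,t+jg_j$. Let $R_t$ be the maximum of $V_t$ and the echoes at time $t$, and set $X_t=\sigma_tR_t$.

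Let $y_j/j\le u<y_{j+1}/(j+1)$. An echo exceeding $u$ has index $i>j$, so one occurs at time 0 with probability at most
$$
\sum_{i>j}i\bar F_V(y_i)\le C(j+1)\bar F_V(y_{j+1})\le C\rho_{j+1}\bar F_V(u).
$$
Hence $\bar F\sim\bar F_V$, and (RV) holds with $Y_t=0$ for $t\ne0$. In particular, $\operatorname{Var}G^0(A)=1/4$.

Distinguishing whether two exceedances stem from different $V_t$ or from the same one, we get
$$
\sum_{h=1}^rP\{R_0>u,R_h>u\}\le Cr\bar F_V(u)^2+C\,1\{r\ge g_{j+1}\}\,j^2\bar F_V(y_{j+1}). \tag{A.10}
$$
The coefficient $\beta_l$ is at most twice the probability that some $V_t$ with $t\le0$ has an echo after time $l$. Therefore
$$
\beta_{jg_j}\le C(j+1)g_{j+1}\bar F_V(y_{j+1}). \tag{A.11}
$$
We consider two choices of the tuning sequences.

*First choice.* For $y_j^2\le n<y_{j+1}^2$, take $u_n=y_j$, $s_n=jg_j$, $l_n=2jg_{2j}$ and $r_n=g_{2j+1}$. By (A.11), $n\beta_{l_n}/r_n\le Cje^{2(j+1)^2-(2j+1)^2}\to0$. Also $k_n=n^{1/2+o(1)}$. Thus (S₀) and (T)(a) hold, and only $v_n=O(v_{n+1})$ fails.

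*Second choice.* Define $u_n$ by $\bar F_V(u_n)=k_n'/n$, where $k_n'\uparrow\infty$. Let $j=j(n)$ satisfy $y_j/j\le u_n<y_{j+1}/(j+1)$, and take $s_n=l_n=jg_j$ and $r_n=g_{j+1}-1$. By (A.11), $n\beta_{l_n}/r_n\le Ck_n'\rho_{j+1}$, which tends to 0 if $k'_n$ grows slowly enough. Thus (S₀) and $v_n=O(v_{n+1})$ hold.

In both cases, (A.10) gives
$$
\sum_{h=1}^{r_n}P_n\{R_h>u_n\}\to0, \tag{A.12}
$$
which implies (BC₀). Moreover, $s_n=u_n^{o(1)}$ gives $\mu_n\to0$, and $p_{n,A}=p_A=1/2$ by symmetry.

In both cases there is a subsequence with $u_n\sim y_j$ and $s_n=jg_j$. In the second case, take for each $j$ the first $n$ with $u_n\ge y_j$. Along this subsequence, consider the event that $R_0=V_0\in(y_j,2y_j]$ and that no other $R_h$ with $|h|\le s_n$ exceeds $u_n$. Its $P_n$-probability tends to $1/2$. On this event the echoes of $V_0$ sum to $y_j$, so
$$
\sum_hq_h^1(W_{n,0})^2\le\max_hq_h^1(W_{n,0})\le2/3.
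$$

Given $(R_t)$, the variables $I_{n,t}(\xi^1_{W_{n,t}}(A)-1/2)$ are centered, and they are uncorrelated at distances above $2s_n$. Using (A.12) for the shorter distances, we find along the subsequence
$$
\limsup_n\frac1{k_n}\operatorname{Var}\Big(\sum_{t=1}^nI_{n,t}\big(\xi^1_{W_{n,t}}(A)-\tfrac12\big)\Big)\le\frac14\Big(\frac12+\frac12\cdot\frac23\Big)<\frac14.
$$
By Lemma A.5(i), $\sum_tI_{n,t}/k_n\to1$ in probability. Fatou's lemma therefore rules out that $\sqrt{k_n}(\hat p_{n,A}-1/2)$ converges to a normal law with variance $1/4$. ∎
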